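\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Contractable subgraphs of prescribed order\\ in 3-connected and 4-connected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCuaig and Ota conjectured in 1994 that, for every $k$, every sufficiently large 3-connected graph has a connected subgraph on exactly $k$ vertices whose deletion leaves a 2-connected graph. We prove this for all 4-connected graphs, and for all 3-connected graphs in which no set of at most four vertices separates two connected sets of at least $k$ vertices. Both results follow from a structure theorem: a large 3-connected graph without such a subgraph contains many disjoint connected sets of a restricted form, each with at least $k$ vertices and at most four neighbours. No assumption is made on the degrees. The general conjecture remains open.
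\end{abstract}

\section{Introduction}

A connected subgraph of a 3-connected graph is contractable if the graph is still 3-connected after it is contracted to a vertex. By a theorem of Tutte~\cite{Tutte1961}, $K_4$ is the only 3-connected graph with no contractable edge. One way to extend this theorem is to prescribe the shape of the subgraph. Thomassen and Toft~\cite{ThomassenToft} studied contractable cycles. Tao~\cite{Tao} recently found a contractable cycle, fan or crown in every minimally 3-connected graph apart from the wheels and the graphs $K_{3,n}$. These theorems give no control over the number of vertices contracted.

Another way is to prescribe that number. McCuaig and Ota~\cite{McCuaigOta} conjectured that, for every $k$, every sufficiently large 3-connected graph has a contractable subgraph on exactly $k$ vertices. They proved the case $k=3$. The cases $k=4$ and $k=5$ are due to Kriesell~\cite{Kriesell2000} and Vlasova~\cite{Vlasova}. For $k\ge5$, Karpov~\cite{Karpov} obtained a contractable subgraph whose order lies between $k$ and $2k-4$.

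For arbitrary $k$, Kriesell verified the conjecture for maximal planar graphs, Halin graphs, 5-connected graphs of bounded degree and some other classes~\cite{Kriesell2000}, and for almost all 3-connected graphs~\cite{Kriesell2001}. Karol~\cite{Karol} proved it for graphs of minimum degree at least $\lfloor(2k+1)/3\rfloor+2$. In a 4-connected graph other than a double wheel, any two vertices are joined by a contractable path~\cite{KLY}, but all these paths may be short.

We prove the conjecture for every $k$ and all 4-connected graphs. More generally, we prove it for every 3-connected graph that does not contain many disjoint large pieces attached at three or four vertices. Pieces with fewer than $k$ vertices are not restricted in any way.

\subsection*{Notation and main result}

We consider finite simple graphs. We write $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. A vertex set is connected if it induces a connected graph, and its components are the vertex sets of the components of that graph. We write $[a,b]$ for an interval of integers.

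A graph is \emph{nonseparable} if it is 2-connected or $K_2$. A vertex set $W$ of a 3-connected graph $G$ is \emph{removable} if $G-W$ is nonseparable. It is \emph{contractable} if it is also nonempty and connected. When $G-W$ has at least three vertices, a nonempty connected set $W$ is contractable exactly when $G/W$ is 3-connected; see \cite[Lemma 4]{Tao}. Every single vertex is contractable.

\begin{definition}\label{def:pocket}
A \emph{$k$-pocket} is a connected set $D$ with $|D|\ge k$ that satisfies one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $D$ has exactly three neighbours.
\item $D$ has exactly four neighbours, and some nonempty subset of $D$ has at most three neighbours. Moreover, the neighbours of $D$ can be named $s,h,t,h'$ so that there are no disjoint $s$--$t$ and $h$--$h'$ paths with nonempty interiors contained in $D$.
\end{enumerate}
\end{definition}

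\begin{theorem}\label{thm:main}
For all positive integers $k$ and $p$ there is an integer $n_0$ such that every 3-connected graph on at least $n_0$ vertices has a contractable set of exactly $k$ vertices or $p$ pairwise disjoint $k$-pockets.
\end{theorem}

\begin{corollary}\label{cor:main}
For every $k$, a sufficiently large 3-connected graph $G$ has a contractable set of exactly $k$ vertices in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ is 4-connected.
\item No set of at most four vertices separates two connected sets of at least $k$ vertices each.
\end{enumerate}
\end{corollary}

Two examples show that these conclusions cannot be strengthened in the obvious ways.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{The connectivity of the remainder.} The square of a long cycle is 4-connected. For every connected proper subset $W$ with $|W|\ge2$, some triangle has exactly two vertices in $W$. Its third vertex has degree at most two after $W$ is deleted. So a 3-connected remainder cannot be required in Corollary~\ref{cor:main}(a).

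\item \emph{A prescribed vertex.} Take three vertices $x,y,z$ and many disjoint paths on $r\ge2$ vertices. Join $x$ to every vertex of every path. Join one end of each path to $y$ and the other to $z$. This graph is 3-connected. Every small contractable set containing $x$ has order $1$ modulo $r$, whereas the small contractable sets containing $y$ have all orders.
\end{enumerate}

The second example illustrates the idea of the proof. A contractable set grows by adding paths, and a long path skips several orders. We show that the orders skipped when a piece is removed from one side are made up for when it is removed from the opposite side. This leads to a numerical \emph{surplus} of a minimal contractable set joining two vertices. If order $k$ is never attained, the surplus is superadditive along the blocks of the set, and so there are few blocks. A similar count bounds the number of components left by deleting a small set. Finally, a Ramsey-type argument shows that a graph with both properties has bounded order.

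\section{Preliminaries}

A vertex $v\notin X$ is \emph{linked} to $X$ if there are two $v$--$X$ paths that share only $v$. In a nonseparable graph, every vertex is linked to every set of at least two other vertices. Conversely, a graph is nonseparable if it has a nonseparable subgraph to which all its other vertices are linked. In the next two lemmas $G$ is 3-connected.

\begin{lemma}\label{lem:restore}
Let $W$ be removable and $U\subseteq W$. Suppose that for each component $D$ of $W\setminus U$ there is a removable set $U_D$ with $N(D)\cap U\subseteq U_D\subseteq U$. Then $U$ is removable. In particular, this holds if every component of $W\setminus U$ has at most one neighbour in $U$.
\end{lemma}
\begin{proof}
Each vertex of $D$ is linked to $G-W$ in $G-U_D$. The two paths stay in $D$ until they reach $G-W$, so they avoid $U$.
\end{proof}

Thus every component of a removable set is contractable. The next lemma is the basic step of nonseparating ear decompositions; compare~\cite{CheriyanMaheshwari}. We include a proof of the form that we need.

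\begin{lemma}\label{lem:ear}
Let $W'\subsetneq W$ be contractable sets with no contractable set strictly between them, and put $P=W\setminus W'$ and $H=G-W$. Then every vertex of $P$ has a neighbour in $W'$. If $|P|\ge2$, then $G-W'$ is obtained from $H$ by adding a path with interior $P$ and distinct ends in $H$.
\end{lemma}
\begin{proof}
Call a path an \emph{ear} if it has distinct ends in $H$ and its interior is a nonempty subset of $P$. An ear exists because $G-W'$ is 2-connected. Deleting the interior of an ear from $W$ leaves a removable set, whose component containing $W'$ must equal $W'$. So every ear contains the nonempty set $A=P\cap N(W')$.

Fix an ear with ends $a_0,a_{m+1}$ that visits $A$ in the order $a_1,\dots,a_m$. Suppose that $P\setminus A$ has a component $D$. It has at least three neighbours, all in $A\cup V(H)$. It cannot have two neighbours in $H$, or two neighbours $a_i,a_j\in A$ with $j\ge i+2$, since some ear would then miss a vertex of $A$. Hence $N(D)=\{h,a_i,a_{i+1}\}$ with $h\in V(H)$ and $1\le i<m$. By symmetry we may assume $h\ne a_{m+1}$. The walk from $h$ through $D$ to $a_{i+1}$, and then along the fixed ear to $a_{m+1}$, contains an ear that misses $a_i$. This is a contradiction.

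Therefore $P=A$. If $|P|\ge2$, any further edge of $G-W'$ with an end in $P$ would give an ear that misses a vertex of $P$.
\end{proof}

A chain of contractable sets is \emph{saturated} if any two consecutive members are as in Lemma~\ref{lem:ear}. The following lemma is the source of our counts.

\begin{lemma}\label{lem:reverse}
Let $J$ be a 3-connected graph with a triangle $stz$, and let $D=V(J)\setminus\{s,t,z\}$. Call $U\subseteq D$ an \emph{$s$-set} if $U\cup\{s\}$ is contractable in $J$, and define \emph{$t$-sets} likewise. Then there are a chain $\varnothing=U_0\subsetneq\dots\subsetneq U_a=D$ of $s$-sets and a chain $\varnothing=V_0\subsetneq\dots\subsetneq V_b=D$ of $t$-sets with
\[
a+b\ge|D|+1 .
\]
\end{lemma}
\begin{proof}
We use induction on $|D|$. Both $\varnothing$ and $D$ are $s$-sets and $t$-sets. Let $P$ be a minimal nonempty $s$-set, and put $m=|P|$. Lemma~\ref{lem:ear} applies to $\{s\}\subsetneq P\cup\{s\}$, so $s$ is adjacent to all of $P$. If $P=D$, then $P$ is the interior of a $t$--$z$ path. Its initial segments are $t$-sets, and we take $a=1$ and $b=m$.

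Otherwise, contract $P\cup\{s\}$ to a vertex $s'$. The resulting graph $J'$ is 3-connected, so it has chains of lengths $a',b'$ with $a'+b'\ge|D|-m+1$. Adding $P$ to the members of the first chain, and prefixing $\varnothing$, gives $a=a'+1$. It remains to find a chain of $t$-sets of length at least $b'+m-1$.

Let $V_0,\dots,V_{b'}$ be the second chain in $J'$. We may assume that the sets $V_j\cup\{t\}$ form a saturated chain. Give rank $0$ to $t$, rank $j$ to the vertices of $V_j\setminus V_{j-1}$, and rank $b'+1$ to $z$. By Lemma~\ref{lem:ear}, at most one vertex of each rank is adjacent to $s'$. The set $N_J(P)\setminus\{s\}$ has at least two vertices. Let $u$ and $u'$ be its vertices of lowest and highest rank, and let $i$ be the rank of $u'$. Then $u\in V_{i-1}\cup\{t\}$. Write $P$ as a path $p_1\cdots p_m$ with $p_1$ adjacent to $u$ and $p_m$ adjacent to $u'$. Consider the chain
\[
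V_j\ \ (j<i),\qquad V_{i-1}\cup\{p_1,\dots,p_l\}\ \ (1\le l<m),\qquad V_j\cup P\ \ (\min\{i,b'\}\le j\le b').
\]
It has length at least $b'+m-1$. For each member $V$, the set $V\cup\{t\}$ is connected. We show that $K=J-t-V$ is nonseparable.

If $V=V_j\cup P$, then $P$ has no neighbour in $K$ outside $\{s,z\}$. So $K$ is isomorphic to the nonseparable graph $J'-t-V_j$.

For any other member, write $V\setminus P=V_j$ and put $S=\{s\}\cup(P\setminus V)$. Then $K/S=J'-t-V_j$. Hence $K-S$ is connected, and so is $K-x$ for $x\notin S$. For $x\in S$, the set $S\setminus\{x\}$ is connected and contains $s$ or $p_m$. These vertices have the neighbours $z$ and $u'$, respectively, in $K-S$. So $K-x$ is again connected.
\end{proof}

We also use three classical results. The first is the two paths theorem.

\begin{theorem}[Seymour~\cite{Seymour}, Thomassen~\cite{Thomassen}]\label{thm:twopaths}
Let $s,h,t,h'$ be distinct vertices of a graph $Q$, and suppose that every nonempty set of other vertices has at least four neighbours. If $Q$ has no disjoint $s$--$t$ and $h$--$h'$ paths, then $Q$ can be drawn in a closed disc with $s,h,t,h'$ on the boundary in this order.
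\end{theorem}

The second comes from the decomposition of a 2-connected graph into 3-connected graphs, cycles and bonds. The set $F$ is the interior of a leaf of the decomposition, other than the part containing $T$.

\begin{theorem}[Tutte~\cite{Tutte1966}]\label{thm:leaf}
Let $R$ be a 2-connected graph on at least four vertices that is not 3-connected, and let $T$ be a triangle of $R$. Then there is a nonempty set $F$, disjoint from $T$ and with exactly two neighbours, such that one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $R-v$ is 2-connected for every $v\in F$.
\item $F$ is a path of at least two vertices, all of degree two in $R$, and $R-F$ is 2-connected.
\end{enumerate}
\end{theorem}

\begin{theorem}[Galvin--Rival--Sands~\cite{GRS}]\label{thm:grs}
For all $a$ and $\tau$, every graph with a sufficiently long path contains an induced path on $a$ vertices or a subgraph $K_{\tau,\tau}$.
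\end{theorem}

\section{Proof of the main theorem}

The case $k=1$ is trivial and the case $k=2$ is Tutte's theorem. We fix $k\ge3$ and call $k$-pockets simply pockets. Up to Lemma~\ref{lem:series}, $G$ is an arbitrary 3-connected graph.

For distinct vertices $s,t$, an \emph{$s$--$t$ lane} is an inclusion-minimal contractable set $L$ containing $s$ and $t$. Its \emph{ends} are $s,t$, its \emph{interior} is $L^\circ=L\setminus\{s,t\}$, and its \emph{blocks} are the vertex sets of the blocks of $G[L]$. The lane is \emph{open} if each end has a neighbour outside $L\cup N(L^\circ)$.

\begin{lemma}\label{lem:lane}
Let $L$ be an $s$--$t$ lane.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item Its blocks form a path $B_1,\dots,B_m$ from $c_0=s$ to $c_m=t$, with cut vertices $c_i\in B_i\cap B_{i+1}$. For $i<j$, the set $B_{i+1}\cup\dots\cup B_j$ is a $c_i$--$c_j$ lane. It is open if $L$ is open or $0<i<j<m$.
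\item No $s$--$t$ path in $G[L]$ is disjoint from a path that has distinct ends outside $L$ and nonempty interior in $L$.
\item If $m=1$, then either every component of $L^\circ$ has exactly three neighbours, or $L^\circ$ is connected and has exactly four neighbours. In both cases every component is adjacent to $s$ and $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:restore}, every connected union of blocks is contractable. Minimality therefore gives the path of blocks. Let $L'=B_{i+1}\cup\dots\cup B_j$. If $U\subseteq L'$ is contractable and contains $c_i,c_j$, then $U\cup(L\setminus L')$ is contractable by Lemma~\ref{lem:restore}. So $U=L'$, and $L'$ is a lane. If $i>0$, then $c_i$ has a neighbour in $B_i$, and this neighbour is not adjacent to the interior of $L'$. The same applies to $c_j$ if $j<m$. This proves (i).

If (ii) fails, delete the interior of the second path from $L$. The component containing the first path is a smaller contractable set containing $s$ and $t$.

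For (iii), we may assume that $G[L]$ is 2-connected. Each component of $L^\circ$ is adjacent to $s$, to $t$, and to a vertex outside $L$. By (ii), if $Q$ is an $s$--$t$ path in $G[L]$, then every component of $L\setminus V(Q)$ has at most one neighbour outside $L$. This gives the first alternative if $st$ is an edge or $L^\circ$ is disconnected. Otherwise take internally disjoint $s$--$t$ paths $Q_1,Q_2$ in $G[L]$. Since $L^\circ$ is connected, it is the union of the component of $L\setminus V(Q_1)$ that meets $Q_2$ and the component of $L\setminus V(Q_2)$ that meets $Q_1$. So it has at most two neighbours outside $L$.
\end{proof}

Let $L$ be an open $s$--$t$ lane, and let $D$ be a nonempty union of components of $L^\circ$. Form $J(D)$ from $G[D\cup\{s,t\}]$ by adding a vertex $z$, joining it to every vertex of $D$ that has a neighbour outside $L$, and completing the triangle $stz$.

The graph $J(D)$ is 3-connected. Indeed, $J(D)-z$ is 2-connected by Lemma~\ref{lem:lane}(i). A 2-cut avoiding $z$ would cut off a subset of $D$ with at most two neighbours in $G$. So Lemma~\ref{lem:reverse} applies to $J(D)$. Moreover,
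\begin{equation}\label{eq:lift}
\text{if $U\subsetneq L^\circ$ is an $s$-set of $J(L^\circ)$, then $U\cup\{s\}$ is contractable in $G$.}
\end{equation}
To see this, note that every vertex of $L^\circ\setminus U$ lies on a path from $t$ to $G-L$ with interior in $L^\circ\setminus U$. Since $L$ is open, this path extends beyond $t$ to a different vertex of $G-L$. Hence $t$ and all vertices of $L^\circ\setminus U$ are linked to $G-L$.

For an end $x$ of a lane $L$, let
\[
A_x(L)=\{\,|U| : x\in U\subsetneq L,\ U\text{ contractable},\ |U|\le k\,\}.
\]
The \emph{surplus} of an $s$--$t$ lane is
\[
e(L)=|A_s(L)|+|A_t(L)|-\min\{|L|-1,\,k\}.
\]
Both sets have at most $\min\{|L|-1,k\}$ elements, so $e(L)\le k$. A lane is \emph{clean} if it is open, its interior contains no pocket, and it has no contractable proper subset of order $k$.

\begin{lemma}\label{lem:block}
Let $L$ be a clean $s$--$t$ lane with one block. Then $e(L)\ge0$. Moreover, $e(L)\ge1$ if $|L|=2$, if $|L|\ge k+2$, or if an end has two neighbours outside $L$.
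\end{lemma}
\begin{proof}
If $|L|=2$, then $e(L)=1$. Put $D=L^\circ$ and assume $D\ne\varnothing$. By Lemma~\ref{lem:lane}(iii), there are three cases.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{$|D|\le k-1$.}

Lemma~\ref{lem:reverse} and \eqref{eq:lift} give $a$ elements of $A_s(L)$ and $b$ elements of $A_t(L)$, all at most $|D|$, with $a+b\ge|D|+1=|L|-1$. So $e(L)\ge0$. If $t$, say, has two neighbours outside $L$, then $L\setminus\{t\}$ is contractable. Thus $A_s(L)$ also contains $|D|+1$.

\item \emph{$|D|\ge k$ and every component of $D$ has three neighbours.}

No component is a pocket, so each has at most $k-1$ vertices. A union of $s$-sets of the graphs $J(D')$, for distinct components $D'$, is an $s$-set of $J(D)$. By \eqref{eq:lift}, no such union has order $k-1$. The same holds for $t$-sets.

Choose a minimal family $D_1,\dots,D_r$ of components whose orders $n_1,\dots,n_r$ have sum at least $k-1$. Write the sum as $k-1+j$. Then $j\ge1$, $r\ge2$, and $n_i>j$ for all $i$. Let $S_i$ and $T_i$ be the sets of orders of the $s$-sets and the $t$-sets of $J(D_i)$. Both contain $0$ and $n_i$, and $|S_i|+|T_i|\ge n_i+3$ by Lemma~\ref{lem:reverse}.

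Put $a_i=|S_i\cap[n_i-j,n_i]|$ and $b_i=|T_i\cap[n_i-j,n_i]|$. For $x\in[0,j]$ we cannot have both $n_1-x\in S_1$ and $n_2-(j-x)\in S_2$, since adding $D_3,\dots,D_r$ would give order $k-1$. Hence $a_1+a_2\le j+1$, and likewise $b_1+b_2\le j+1$. We may therefore assume $a_1+b_1\le j+1$.

There are $1+\sum_i(|S_i|-1)$ distinct numbers $x+n_{i+1}+\dots+n_r$ with $i\in[1,r]$ and $x\in S_i$. They are orders of $s$-sets, and exactly $a_1$ of them are at least $k-1$. Counting in the same way for $t$ and using \eqref{eq:lift}, we obtain
\[
|A_s(L)|+|A_t(L)|\ge2+\sum_{i=1}^r(n_i+1)-(j+1)=k+r .
\]

\item \emph{$|D|\ge k$, and $D$ is connected with $N(D)=\{s,h,t,h'\}$.}

We construct contractable sets $\{s\}=W_0\subsetneq W_1\subsetneq\dots\subsetneq W_{\lfloor k/2\rfloor}$ in $D\cup\{s\}$ with $|W_i|\le2i$ for $i\ge1$. By symmetry this gives $e(L)\ge2\lfloor k/2\rfloor+2-k\ge1$.

Since $D$ is not a pocket, Lemma~\ref{lem:lane}(ii) implies that every nonempty subset of $D$ has at least four neighbours. Take $G[D\cup N(D)]$ without the edges inside $N(D)$, and draw it in a disc by Theorem~\ref{thm:twopaths}. Outside the disc, add the triangle $hth'$ and an auxiliary curve from $s$ to the midpoint of $hh'$, without crossings. Let $Q$ be the resulting plane graph; the curve is not part of $Q$.

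Let $W\subsetneq D\cup\{s\}$ be a connected set containing $s$ such that $R=Q-W$ is 2-connected. We first check that $W$ is contractable in $G$. Every vertex of $D\setminus W$ lies on a path between two of $h,t,h'$ with interior in $D\setminus W$. Some such path ends at $t$. Otherwise, Lemma~\ref{lem:lane}(ii) shows that $t$ has no neighbour in $W$; then it has a neighbour on one of these paths, which gives a path ending at $t$ after all. As $L$ is open, this path extends beyond $t$ to another vertex of $G-L$. Adding it to $G-L$ gives a nonseparable subgraph containing $h,t,h'$, to which the other vertices of $G-W$ are linked.

The set $W$ lies in a face of $R$ bounded by $hh'$ and an $h$--$h'$ path $C$. Call the edges between $W$ and $D\setminus W$ \emph{free}. Order them by their rotation around the vertex obtained by contracting $W$, starting at the auxiliary curve. Their ends in $R$ then occur monotonically along $C$. We maintain the property that the free edges at each vertex of $W$ are consecutive, and we call them its \emph{run}. Put
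\[
\Phi(W)=\sum_{w\in W}\min\{2,\ \text{number of free edges at }w\}.
\]
The set $W_0=\{s\}$ has all these properties.

We claim that there is a set $P\subseteq D\setminus W$, with $R-P$ 2-connected, of one of two types:
\begin{enumerate}[label=\textup{(\alph*)}]
\item a single vertex incident with the first or last edge of a run;
\item a path of at least two vertices, all of degree two in $R$.
\end{enumerate}
If $R$ is 3-connected, take the end of the first free edge. Otherwise apply Theorem~\ref{thm:leaf} with $T=hth'$. Its second outcome gives type (b). In its first outcome, $F$ has only two neighbours in $R$. So $F$ meets $C$ in a subpath and has at least two neighbours in $W$. The free edges ending in $F$ are therefore consecutive and do not all lie in one run. One of them is the last edge of its run, which gives type (a).

Suppose that $P$ has type (b). Each vertex of $P$ has degree at least four in $G$, so it meets at least two free edges, all from different runs. Hence $P$ is a subpath of $C$, and the free edges ending in $P$ are consecutive. The first of them ends its run, and the last begins its run. The others, of which there are at least $2|P|-2$, form complete runs. Each of these runs has at most two edges, since the middle one of three would be the only free edge at its end in $P$. Also, $P$ has only two edges to $R-P$. Consequently
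\begin{equation}\label{eq:phi}
\Phi(W)\ge2|P|\qquad\text{and}\qquad\Phi(W\cup P)\le\Phi(W)+4-2|P| .
\end{equation}
The second inequality clearly holds for type (a) as well.

For either type, contract a free edge to $P$ that is first or last in its run, and then contract $P$. The new free edges take the place of that edge in the order, so no run is split. They form at most one run in type (a), and at most two runs of one edge in type (b). Thus the runs of $W\cup P$ are again consecutive.

Repeating this step defines $W_1,W_2,\dots$, and $\Phi(W_i)+2|W_i|\le4i+4$ for all $i$. If step $i$ has type (b), then \eqref{eq:phi} gives $2|W_i|\le2|W_{i-1}|+\Phi(W_{i-1})\le4i$. If it has type (a), then $|W_i|=|W_{i-1}|+1\le2i$ by induction. For $i\le\lfloor k/2\rfloor$ we thus have $|W_i|\le k\le|D|$. So $W_i\ne D\cup\{s\}$, and the construction reaches $W_{\lfloor k/2\rfloor}$.\qedhere
\end{enumerate}
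\end{proof}

\begin{lemma}\label{lem:series}
A clean lane $L$ has at most $2k+1$ blocks. If $|L|\ge k+2$, then $e(L)\ge1$.
\end{lemma}
\begin{proof}
Suppose that a cut vertex $c$ splits $L$ into an $s$--$c$ lane $L_1$ and a $c$--$t$ lane $L_2$. Both are clean. We show that
\begin{equation}\label{eq:super}
e(L)\ge e(L_1)+e(L_2).
\end{equation}
Put $\ell_i=|L_i|-1$. If $U_1\subseteq L_1$ and $U_2\subseteq L_2$ are contractable and contain $c$, then $U_1\cup U_2$ is contractable by Lemma~\ref{lem:restore}. Hence $A_s(L)$ contains the disjoint sets $A_s(L_1)$ and $(\ell_1+A_c(L_2))\cap[1,k]$. Similarly, $A_t(L)$ contains the disjoint sets $A_t(L_2)$ and $(\ell_2+A_c(L_1))\cap[1,k]$.

We count the elements lost in the two intersections. Let
\[
I=[\,k+1-\min\{\ell_1,k\},\ \min\{\ell_2,k\}\,].
\]
If $y\in A_c(L_2)$ and $\ell_1+y>k$, then $y\in I$. If $x\in A_c(L_1)$ and $\ell_2+x>k$, then $k+1-x\in I$. We never have $y=k+1-x$, since this would give a contractable proper subset of $L$ of order $x+y-1=k$. So the number of lost elements is at most
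\[
|I|=\min\{\ell_1,k\}+\min\{\ell_2,k\}-\min\{\ell_1+\ell_2,k\},
\]
which proves \eqref{eq:super}.

Let $B_1,\dots,B_m$ be the blocks of $L$. For $i<m$, either $|B_i|=2$, or $c_i$ has two neighbours in $B_i$ and hence outside $B_{i+1}$. By Lemma~\ref{lem:block}, all blocks have nonnegative surplus and $e(B_i)+e(B_{i+1})\ge1$. Therefore $\lfloor m/2\rfloor\le e(L)\le k$. This proves the first assertion, and the second when $m\ge2$. When $m=1$, the second is part of Lemma~\ref{lem:block}.
\end{proof}

We now fix $p$ as well. In the next four lemmas, $G$ is a 3-connected graph on at least $k+3$ vertices with no contractable set of order $k$ and no $p$ disjoint pockets. All constants may depend on $k$ and $p$, but not on $G$.

A vertex set $Y$ is \emph{robust} if no two of its vertices are separated by a set of at most $k+1$ other vertices. Let $G_Y$ be the graph obtained from $G$ by making $Y$ a clique. If $Y$ is robust, then
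\begin{equation}\label{eq:robust}
\text{every set $W$ of order $k$ that is removable in $G_Y$ is removable in $G$.}
\end{equation}
Indeed, for every vertex $v$, each added edge of $G_Y-W-v$ joins two vertices of the same component of $G-W-v$. Put $m_0=(2k+2)p+1$ and $M=k2^k+p$.

\begin{lemma}\label{lem:short}
If $Y$ is robust, then every lane of $G_Y$ disjoint from $Y$ has at most $m_0$ blocks. In particular, every lane of $G$ has at most $m_0$ blocks.
\end{lemma}
\begin{proof}
Otherwise, the blocks other than the first and the last contain $p$ open lanes with disjoint interiors and $2k+2$ blocks each. A set disjoint from $Y$ has the same incident edges in $G$ and in $G_Y$. So one of these lanes has no pocket in its interior, and it is clean by \eqref{eq:robust}. This contradicts Lemma~\ref{lem:series}.
\end{proof}

\begin{lemma}\label{lem:star}
The following statements hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
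\item If $Y$ is robust and $\varnothing\ne Y_0\subseteq Y$, then fewer than $M|Y_0|$ components of $G-Y$ have at least two neighbours in $Y_0$.
\item For every vertex set $Z$, the graph $G-Z$ has fewer than $\mu(|Z|):=2^{|Z|+1}M$ components.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (i) fails. Then at least $k2^k|Y_0|$ of these components contain no pocket, and each of them has at least three neighbours. For each such component $C$, form $G_C$ from $G[C\cup N(C)]$ by deleting the edges inside $N(C)$ and adding a new triangle complete to $N(C)$. This graph is 3-connected. Choose distinct $x,y\in N(C)\cap Y_0$. The set $C\cup\{x,y\}$ is contractable in $G_C$, so it contains an $x$--$y$ lane $L$. This lane is open and has nonempty interior.

Let $U\subseteq C\cup\{x\}$ be contractable in $G_C$. Every vertex of $C\setminus U$ is linked to $N(C)\setminus U$ by paths through $C\setminus U$. Every vertex in another component of $G-Y$ is linked to $Y\setminus\{x\}$ through its own component. Hence $U$ is removable in $G_Y$. The same argument applies to a union of such sets from distinct components, provided that they all contain the same vertex $x$. By \eqref{eq:robust}, none of these sets or unions has order $k$. The same is true with $y$ in place of $x$, so $L$ is clean.

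We claim that, after possibly exchanging $x$ and $y$, there is a set $A\subseteq[0,k-1]$ with two properties. First, for each $\alpha\in A$ some contractable set of $G_C$ consists of $x$ and $\alpha$ vertices of $C$. Second, $k-1$ is a sum of elements of $A$, with repetition allowed. Put $n=|L^\circ|$.

If $n\ge k$, then Lemma~\ref{lem:series} allows us to assume $|A_x(L)|>k/2$. The set $A=A_x(L)-1$ then meets $k-1-A$, as required.

If $n\le k-1$, apply Lemma~\ref{lem:reverse} to $J(L^\circ)$. We may assume that the chain of $x$-sets has length more than $n/2$. Let $A$ be the set of orders of its members. The first property follows from \eqref{eq:lift} and from the fact that $L\setminus\{y\}$ is contractable in $G_C$. The set $A$ contains $n$ and more than $n/2$ elements of $[0,n-1]$. So there are $\alpha,\alpha'\in A\cap[0,n-1]$ with $\alpha+\alpha'\equiv k-1\pmod n$. Since $\alpha+\alpha'<k-1+n$, the difference $k-1-\alpha-\alpha'$ is a nonnegative multiple of $n$. This proves the claim.

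Some $k$ components have the same pair $(x,A)$. Write $k-1$ as a sum of at most $k-1$ positive elements of $A$, and realize the terms in distinct components. The union of the corresponding sets has order $k$, a contradiction.

If (ii) fails, then $2M$ components of $G-Z$ have the same neighbourhood $Y$. Since $2M\ge k+2$, the set $Y$ is robust. This contradicts (i) for any two-element set $Y_0\subseteq Y$.
\end{proof}

Call $A$ a \emph{$q$-part} if $|N(A)|\le q$ and both $A$ and $V(G)\setminus A$ are nonempty and connected. If $S$ is a nonempty connected subset of such a set $A$, its \emph{filling} in $A$ consists of $S$ and the components of $G-S$ that do not contain $V(G)\setminus A$. The filling is an $|N(S)|$-part contained in $A$.

\begin{lemma}\label{lem:chain}
For every $q\ge2$ there is a constant $r(q)$ such that $G$ has no strictly increasing chain of $r(q)$ $q$-parts.
\end{lemma}
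\begin{proof}
The complement of a 2-part has one or two vertices, so we may take $r(2)=3$. For $q\ge3$, put $g=(m_0+4)^q+1$ and $r(q)=g\,r(q-1)$. Split a chain of $r(q)$ $q$-parts into groups of $g$ consecutive members. By induction, there is a group $A_1\subsetneq\dots\subsetneq A_g$ such that no $(q-1)$-part $A$ satisfies $A_1\subseteq A\subseteq A_g$.

The graph $G[A_g\cup N(A_g)]-A_1$ has $q$ disjoint $N(A_1)$--$N(A_g)$ paths $P_1,\dots,P_q$. Otherwise Menger's theorem gives a separator $Z$ with $|Z|<q$. The component of $G-Z$ containing $A_1$ then lies in $A_g$, and its filling is a forbidden $(q-1)$-part.

Every $N(A_i)$ meets all $q$ paths, so it consists of one vertex from each. The sets $N(A_i)$ are distinct, because $A_i$ is the component of $G-N(A_i)$ containing $A_1$. Hence some path, say $P_1$, contains at least $m_0+5$ vertices of their union. Let $u$ and $v$ be the first and last internal vertices of $P_1$.

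Any two of $P_2,\dots,P_q$ lie on a cycle that avoids the interior of $P_1$: join their first vertices through $A_1$ and their last vertices through $V(G)\setminus A_g$. So, after the interior of $P_1$ is deleted from $G$, the paths $P_2,\dots,P_q$ lie in one block $H$. The component $W$ of $G-V(H)$ that contains the interior of $P_1$ is contractable.

Suppose that the vertex $c$ of $P_1$ in $N(A_i)$ lies strictly between $u$ and $v$. Then $u\in A_i$, $v\notin A_i$ and $N(A_i)\cap W=\{c\}$. So $c$ separates $u$ from $v$ in $G[W]$. There are at least $m_0+1$ such vertices $c$. A $u$--$v$ lane contained in $W$ therefore contradicts Lemma~\ref{lem:short}.
\end{proof}

The first step of the next proof passes to a region that no small set splits into two large pieces. This is a standard device in the design of cut algorithms; see~\cite{CCHPP}.

\begin{lemma}\label{lem:part}
Let $q=2k+2$. For every $\sigma\ge1$ there is a constant $f(\sigma)\ge\sigma$ with the following property. If $A$ is a $q$-part and every $q$-part properly contained in $A$ has fewer than $\sigma$ vertices, then $|A|<f(\sigma)$.
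\end{lemma}
\begin{proof}
In this proof, bounded means bounded in terms of $k$, $p$ and $\sigma$. Put $\Delta=\sigma\mu(3k+3)+k+2$, $d=m_0\sigma+1$ and $\rho=d+\sigma+1$.

\begin{enumerate}[label=\textup{(\arabic*)},leftmargin=*]
\item \emph{No set $Z$ of at most $k+1$ vertices separates two connected subsets of $A\setminus Z$ of at least $\sigma$ vertices each.}

Otherwise, there are components $C_1,C_2$ of $A\setminus Z$, each of order at least $\sigma$, in distinct components $K_1,K_2$ of $G-Z$. We may assume $|K_1\cap N(A)|\le k+1$. Then $|N(C_1)|\le q$, so the filling of $C_1$ equals $A$. Thus every path from $C_2$ to $V(G)\setminus A$ meets $C_1$. In particular $K_2\cap N(A)=\varnothing$, so the same holds with $C_1$ and $C_2$ exchanged. A shortest path from $C_1\cup C_2$ to $V(G)\setminus A$ gives a contradiction.

\item \emph{There is a robust set $Y$ with $|Y|\ge2$ that contains every vertex with at least $\Delta$ neighbours in $A$.}

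Let $|Z|\le k+1$. By Lemma~\ref{lem:star}(ii), applied to $Z\cup N(A)$, the set $A\setminus Z$ has fewer than $\mu(3k+3)$ components. So a vertex outside $Z$ with $\Delta$ neighbours in $A$ has a neighbour in a component of order at least $\sigma$. By (1), the vertices with at least $\Delta$ neighbours in $A$ form a robust set. If this set has at most one vertex, enlarge it to the two ends of an edge.

We fix $Y$. The vertices of $A\setminus Y$ have degree less than $\Delta+q$. The set $E$ of vertices of $A$ with a neighbour in $N(A)\setminus Y$ has at most $q\Delta$ elements.

\item \emph{Let $X\subseteq Y$, $|X|\ge2$ and $u\notin X$. If some vertex has distance $\rho$ from $u$ in $G-X$, then the ball of radius $\rho$ around $u$ in $G-X$ is not contained in $A$.}

Suppose otherwise, and measure distances from $u$ in $G-X$. The component of $G-X$ containing $u$ is contractable in $G_X$. Take a saturated chain from $\{u\}$ to this component. Let $W$ be its first member that contains a vertex $v$ at distance at least $d$. By Lemma~\ref{lem:ear}, all vertices of $W$ have distance at most $d$. Let $L\subseteq W$ be a $u$--$v$ lane of $G_X$.

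Let $D$ be a component of the interior of a block of $L$. By Lemma~\ref{lem:lane}(iii), $|N(D)|\le4\le k+1$. The last $\sigma$ vertices of a shortest path of length $\rho$ from $u$ have distance at least $d+2$, so $N(D)$ separates them from $D$. By (1), $|D|<\sigma$. Hence the ends of each block are joined in $L$ by a path of length at most $\sigma$. By Lemma~\ref{lem:short}, $v$ has distance at most $m_0\sigma<d$, a contradiction.

\item \emph{The components of $A\setminus Y$ have bounded order.}

Their vertices have bounded degree. So a sufficiently large component contains a vertex whose ball of radius $\rho$ in that component misses $E$ and is not the whole component. This is also its ball in $G-Y$, contrary to (3) with $X=Y$.

\item \emph{The set $A$ has bounded order.}

Let $Z$ consist of $N(A)$, $E$, the components of $A\setminus Y$ that meet $E$, and the neighbours of these components. By (4), $Z$ has bounded order. Put $Y'=(Y\cap A)\setminus Z$. Every component of $G-Y$ with a neighbour in $Y'$ is a component of $A\setminus Y$, and so has boundedly many neighbours. Call two vertices of $Y'$ \emph{paired} if they have neighbours in a common component of $G-Y$. Let $\Gamma$ be the graph on $Y'$ in which two vertices are joined if they are paired or adjacent in $G$.

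Suppose that $A$ is very large. By Lemma~\ref{lem:star}(ii), $A\setminus Z$ has a large component. By the same lemma, a vertex at depth $i$ in a depth-first search tree of this component has fewer than $\mu(|Z|+i+1)$ children. So $G[A\setminus Z]$ has a long path. By (4), this path has many vertices in $Y'$, and they form a long path of $\Gamma$. We apply Theorem~\ref{thm:grs}.

Suppose that $\Gamma$ has an induced path $y_0\cdots y_{\rho+2}$. Put $X=Y\setminus\{y_0,\dots,y_\rho\}$. The component of $G-X$ containing $y_0$ consists of $y_0,\dots,y_\rho$ and the components of $G-Y$ adjacent to them. It therefore lies in $A$. Every $y_0$--$y_\rho$ path in it visits all of $y_0,\dots,y_\rho$. This contradicts (3).

Thus $\Gamma$ contains $K_{\tau,\tau}$, where $\tau$ is as large as we wish. By Lemma~\ref{lem:star}(i), only $O(\tau)$ pairs of its vertices are paired. Choose one vertex from one side and $k-1$ vertices from the other, uniformly at random. A given pair is chosen with probability $O(\tau^{-2})$. So for large $\tau$ some choice $W$ contains no two paired vertices. Then $W$ is connected in $G$, and every component of $G-Y$ has at most one neighbour in $W$. Apply Lemma~\ref{lem:restore} in $G_Y$ to the complement of the clique $Y\setminus W$. It shows that $W$ is removable in $G_Y$. By \eqref{eq:robust}, $W$ is a contractable set of order $k$ in $G$, a contradiction.\qedhere
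\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k\ge3$, and let $G$ be a 3-connected graph on at least $k+3$ vertices that satisfies neither conclusion. Put $q=2k+2$. Define the height of a $q$-part as the largest number of members in a strictly increasing chain of $q$-parts ending with it. By Lemma~\ref{lem:part} and induction, a $q$-part of height at most $i$ has fewer than $f^{i}(1)$ vertices, where $f^i$ is the $i$th iterate of $f$. By Lemma~\ref{lem:chain}, all heights are less than $r(q)$. The complement of a single vertex is a $q$-part, so $G$ has at most $f^{r(q)}(1)$ vertices.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Every pocket contains a nonempty set with at most three neighbours. In a 4-connected graph, such a set misses at most three vertices. So a large 4-connected graph has no two disjoint pockets, and (a) is Theorem~\ref{thm:main} with $p=2$.

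For (b), take $p=6$. Given six disjoint pockets, the neighbourhood of the first misses one of the other five, and so separates the two.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm:main} does not settle the McCuaig--Ota conjecture. For example, it says nothing about a cubic graph in which every vertex has been replaced by a piece with at least $k$ vertices. It does show that a large counterexample must contain many pieces of this general kind.

The absence of pockets is needed only to prove $e(L)\ge1$ for a lane with one block and at least $k+2$ vertices, in cases (2) and (3) of Lemma~\ref{lem:block}. For a general pocket, Lemma~\ref{lem:reverse} still supplies many orders from the two ends, but too many of them may exceed $k$. We have not been able to control this loss. It may be necessary to compare the orders obtained from all the neighbours of a pocket, and not only from two of them.

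We have made no attempt to optimize $n_0$, and the bound given by the proof grows very quickly. The counting argument itself is efficient, since it allows only $2k+1$ blocks in a clean lane. It would be interesting to know whether a number of vertices linear in $k$ suffices in Corollary~\ref{cor:main}(a).

\end{document}
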